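\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\pf}{{\rm perf}}

\title{Admissible semi-linear representations over an arbitrary base field}
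\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract} The admissible semi-linear representations of the
automorphism group of a universal domain over a field $k$ are classified
for every $k$; a description was previously known for $k=\overline{\Q}$.
In positive characteristic they are trivial. In characteristic zero they
are identified with modules over an explicit category built from finite
sets and $k\otimes_{\Q}k$. The irreducible ones are the Schur functors of
the module of differentials, and all Ext-groups between them are computed.
\end{abstract}
\maketitle

Let $k$ be any field and $F$ an algebraically closed extension of $k$
whose transcendence degree is countably infinite. Let $G=G_{F/k}$ be the
group of automorphisms of $F$ over $k$. The pointwise stabilizers of finite
subsets of $F$ are taken as a base of neighbourhoods of $1\in G$.

Write $\cC$ for the category of $F$-vector spaces with a semi-linear
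$G$-action having open stabilizers. Following Rovinsky \cite{pgl,adm},
call $V\in\cC$ {\sl admissible} if $\dim_{F^U}V^U$ is finite for all open
subgroups $U$, and let $\cA\subset\cC$ be the full subcategory of such
objects. The main result of \cite{adm} describes $\cA$ for
$k=\overline{\Q}$. Here $\cA$ is determined for every $k$, up to an
explicit equivalence.

In characteristic zero set $\Omega=\Omega^1_{F/k}$ and
$\Lambda=k\otimes_{\Q}k$, and let $\fm\subset F\otimes_{\Q}F$ and
$\fn\subset\Lambda$ be the kernels of the multiplication maps. Scalars
always act through the left factor. Let $\cP$ be the $k$-linear category
whose objects are the finite sets and whose morphisms from $J$ to $I$ are
\begin{equation}\label{defP}
\cP(J,I)=\bigoplus_{f:J\to I}\ \bigotimes_{i\in I}\Lambda_{f,i},\qquad
\Lambda_{f,i}=\left\{\begin{array}{ll}\Lambda&\mbox{if }i\in f(J),\\
\fn&\mbox{otherwise,}\end{array}\right.\end{equation}
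with tensor products over $k$ and with the composition
$$(g,\otimes_l\mu_l)\circ(f,\otimes_i\lambda_i)=
\Bigl(gf,\ \otimes_l\bigl(\mu_l\prod_{g(i)=l}\lambda_i\bigr)\Bigr).$$
A {\sl $\cP$-module} is a contravariant $k$-linear functor $M$ from $\cP$
to vector spaces. Put $M(q)=M(\{1,\dots,q\})$ and, for a $\Q$-vector space
$Y$, put $M[Y]=\bigoplus_{q\ge0}M(q)\otimes_{\Q[\fS_q]}Y^{\otimes q}$.
Call $M$ {\sl admissible} if $\dim_kM[\Q^n]<\infty$ for all $n$.
The results are as follows.
\begin{itemize}
\item If ${\rm char}\,k>0$, then every object of $\cA$ is a finite direct
sum of copies of $F$ (Theorem \ref{charp}).
\item If ${\rm char}\,k=0$, then $V\mapsto(I\mapsto\Hom_{\cC}
(\fm^{\otimes I},V))$ is a tensor equivalence of $\cA$ with the category of
admissible $\cP$-modules (Theorem \ref{main}). The remaining items also
refer to this case.
\item The irreducible objects of $\cA$ are exactly the Schur functors
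$S^{\lambda}_F\Omega$. Finitely generated objects have finite length.
Every object is a quotient of a direct sum of objects
$(\fm/\fm^N)^{\otimes q}$, and the functors $\Hom_{\cC}(\fm^{\otimes q},-)$
are exact on $\cA$ (Corollary \ref{structure}).
\item For all $j,q,r\ge0$ one has (Theorem \ref{ext})
$$\Ext^j_{\cA}(\Omega^{\otimes r},\Omega^{\otimes q})\cong\bigoplus_f\
\Der(k)^{\otimes e(f)}\otimes\bigotimes_{i\in{\rm Im}f}\Lie(f^{-1}(i)).$$
Here $\Lie$ is the Lie operad, $e(f)$ is the number of empty fibres of $f$,
and $f$ runs over the maps $\{1,\dots,q\}\to\{1,\dots,r\}$ with
$q-r+2e(f)=j$.
\item $\cA$ is equivalent to the category of coherent sheaves on the site
of smooth $k$-varieties and dominant morphisms (Theorem \ref{sheaves}).
\end{itemize}

\vspace{4mm}

The proofs start in one variable. Since the group $\Z^2$ has only one end,
a finite-dimensional semi-linear representation of $\PGL_2$ extends
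uniquely from the generic point to the whole projective line. In
characteristic $p$ the substitution $x\mapsto x^p$ then forces it to be
trivial. In characteristic zero it is spanned by vectors fixed by the
{\sl rational} translations. From that point on only affine substitutions
with coefficients in $\Q$ are needed. Their linear parts act semi-simply,
although the linear substitutions with coefficients in $k$ in general do not.

\subsection{Motivation and earlier work}
Semi-linear representations of $G$ were studied by Rovinsky as an approach
to the linear representations that come from motives and zero-cycles, cf.
\cite{pgl,intro}. Smooth representations are sheaves on a site of smooth
varieties \cite{jr}, and the admissible semi-linear ones can be viewed as
vector bundles attached functorially to all varieties. Thus Theorem
\ref{main} is a birational counterpart of the theorem that natural bundles
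on manifolds are bundles of finite order \cite{et}. No continuity of the
action of algebraic families of substitutions is assumed, which is why
derivations of $k$ appear.

The closest work is \cite{adm}, which relies on \cite{pgl}. For $k$ of
characteristic zero containing the $\ell$-primary roots of unity for some
prime $\ell$, it shows that $\cA$ is abelian and that $F$ is projective in
$\cA$, and it finds the irreducible subquotients of the restrictions of
admissible objects to projective groups. For $k=\overline{\Q}$ it proves
the third and the fifth items above and computes certain $\Ext^1$-groups.
It also points out that the semi-simplicity on which this description rests
fails once $k$ contains a transcendental element. I know of no later
extension to other fields. The equivalence with $\cP$-modules and the
formula for all Ext-groups are not in \cite{adm} even for $k=\overline{\Q}$.

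Several ideas are taken from these two papers: the ideal $\fm$, the use of
translation invariants, the comparison of $n$ with $n+1$ variables to exclude
negative weights, and the addition of generic elements to pass from generic
to arbitrary arguments. None of their theorems is used. Other sources are
indicated where they occur.

\subsection{Notation}\label{notation}
Fix a transcendence basis $x_1,x_2,\dots$ of $F$ over $k$ and put
$K_n=k(x_1,\dots,x_n)$. For $k\subseteq K\subseteq F$ let $\overline K$ and
$K^{\pf}=F^{G_{F/K}}$ be the algebraic and the perfect closure of $K$ in
$F$. For $V\in\cC$ put $V(K)=V^{G_{F/K}}$ and $V_n=V(K_n)$. Every
automorphism of $K^{\pf}$ over $k$ extends to $F$, and so acts on $V(K)$.
If $v\in V_n$ and $y_1,\dots,y_n\in F$ are algebraically independent over
$k$, then $v(y_1,\dots,y_n)$ denotes $gv$ for any $g\in G$ with $gx_i=y_i$.

Three elementary facts are used throughout.
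\begin{itemize}
\item[(A)] If a group $H$ acts on a field $L$ and semi-linearly on an
$L$-space $U$, then $L\otimes_{L^H}U^H\to U$ is injective.
\item[(B)] (Hilbert's Theorem 90.) If $K'/K$ is algebraic and $V\in\cC$,
then $V(K')=(K')^{\pf}\otimes_{K^{\pf}}V(K)$.
\item[(C)] Let $K$ have finite transcendence degree over $k$, let $x,y$ be
algebraically independent over $K$, and let $v\in V(K(x))$. If $v$ is fixed
by an element of $G_{F/K}$ taking $x$ to $y$, then $v\in V(K)$.
\end{itemize}
To see (C), note that $gv$ depends only on $gx$ for $g\in G_{F/K}$. This
group is transitive on the algebraically independent pairs, so $gv=g'v$
whenever $gx,g'x$ is such a pair. Finally, any two elements transcendental
over $K$ are both independent of a suitable third one.

By (A) and (B), the union of the $V_n$ spans $V$, and $V$ is admissible if
and only if all the $V_n$ are finite-dimensional. In that case $V(K)$ is
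finite-dimensional over $K^{\pf}$ for each $K$ of finite transcendence
degree over $k$.

\subsection{Structure of the paper}
The one-variable results are in \S\ref{line}, and they are applied to
positive characteristic in \S\ref{sec-p}. In \S\ref{poly} we show that in
characteristic zero an admissible object is spanned by the values of
equivariant multi-additive maps. The equivalence with $\cP$-modules is
deduced in \S\ref{sec-0}. The Ext-groups are computed in \S\ref{sec-ext},
and sheaves are treated in \S\ref{sec-sh}.

\section{$PGL_2$-sheaves on the projective line}\label{line}
In this section $C$ is an algebraically closed field that is not algebraic
over a finite field, $L$ is the perfect closure of $C(x)$, and $U$ is a
finite-dimensional $L$-semi-linear representation of the abstract group
$\PGL_2C={\rm Aut}(C(x)/C)$. We extend $U$ to an invariant vector bundle on
$\PP^1$ and use the bundle to find invariant vectors.

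For projective spaces of dimension $\ge2$ in characteristic zero, an
invariant bundle is constructed in \cite{pgl} by a different method, under
the assumption that the action extends to all endomorphisms of the function
field. Our use of two commuting substitutions is close to the theory of
consistent pairs of difference equations \cite{ss,dsg}; in particular,
Proposition \ref{transl} should be compared with the case of two shifts in
\cite{ss}.

The points $z\in\PP^1(C)$ index the valuation rings $\cO_z\neq L$ of $L$
containing $C$, and an automorphism $g$ of $L/C$ moves the points by the
rule $g\cO_z=\cO_{gz}$. A {\sl lattice at $z$} is the $\cO_z$-span of a basis
of $U$. A {\sl model} of $U$ over a cofinite set $Z\subseteq\PP^1(C)$ is a
family of lattices $\cE=(\cE_z)_{z\in Z}$ such that one and the same basis
spans $\cE_z$ for almost all $z$. Any two models agree at almost all points.
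The rule $(g\cE)_{gz}=g(\cE_z)$ defines a model $g\cE$ over $gZ$.

\begin{proposition}\label{model} There is exactly one $\PGL_2C$-invariant
model of $U$ over $\PP^1(C)$. \end{proposition}
{\it Proof.} Two invariant models differ on a finite invariant set, which
must be empty. This gives the uniqueness.

Fix distinct points $u,w$. Their common stabilizer $T\cong C^{\times}$ acts
freely on $Z=\PP^1(C)-\{u,w\}$. By the assumption on $C$, it contains a
subgroup $\Gamma\cong\Z^2$, with generators $a,b$. As before, there is at
most one $\Gamma$-invariant model over $Z$. To construct it, take any model
$\cE$ over $Z$ and let $S$ be the finite set of $z\in Z$ such that
$a\cE_z\neq\cE_{az}$ or $b\cE_z\neq\cE_{bz}$. For $z\in Z$ consider the
function
$$\Gamma\longrightarrow\{\mbox{lattices at }z\},\qquad
\gamma\longmapsto\gamma^{-1}\cE_{\gamma z}.$$
Its values at $\gamma$, $a\gamma$ and $b\gamma$ coincide unless
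$\gamma z\in S$, which happens for finitely many $\gamma$. The complement of
a square in the grid $\Z^2$ is connected. Hence the function takes a single
value $\cE'_z$ outside a finite subset of $\Gamma$.

It follows from the definition that $\cE'_{\gamma z}=\gamma\cE'_z$. On a
$\Gamma$-orbit that misses $S$ the families $\cE'$ and $\cE$ coincide. On each
of the finitely many other orbits $\Gamma z$ one has $\cE'_{\gamma z}=
\gamma\cE'_z=\cE_{\gamma z}$ for almost all $\gamma$. So $\cE'$ is a
$\Gamma$-invariant model. Since $T$ commutes with $\Gamma$, uniqueness shows
that $\cE'$ is $T$-invariant and that it is the only $T$-invariant model over
$Z$. Denote it by $\cE^{u,w}$. Then $\cE^{u,w}=\cE^{w,u}$ and
$g\cE^{u,w}=\cE^{gu,gw}$ for all $g\in\PGL_2C$.

We claim that for a fixed $z$ the lattice $\cE^{u,w}_z$ does not depend on
$u,w\neq z$. By symmetry it suffices to vary $u$, and we may assume that
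$w=\infty$. Let $S'\subset C-\{0,1\}$ be the finite set where
$\cE^{0,\infty}$ and $\cE^{1,\infty}$ differ. Applying the affine map that
takes $(u,u')$ to $(0,1)$, we see that $\cE^{u,\infty}_z\neq
\cE^{u',\infty}_z$ only if $(z-u)/(u'-u)\in S'$. So, for each $u$, one has
$\cE^{u,\infty}_z=\cE^{u',\infty}_z$ for almost all $u'$. Any two values of
$u$ can therefore be compared through a third one, which proves the claim.

The resulting family of lattices is $\PGL_2C$-invariant. It is a model,
because it agrees with $\cE^{0,\infty}$ away from $0$ and $\infty$. \qed

\vspace{4mm}

Let $\cE$ be the invariant model. Put $p={\rm char}\,C$ if this is positive,
and $p=1$ otherwise. A model is specified by finitely many bases, so $\cE$
comes from a vector bundle on the projective line with coordinate
$x^{1/p^s}$, for some $s$. Such a bundle is a direct sum of line bundles
\cite{gr}. Hence there are a basis $e_1,\dots,e_r$ of $U$ spanning $\cE_z$
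for all $z\neq\infty$ and numbers $a_i\in\Z[1/p]$ such that the vectors
$x^{a_i}e_i$ span $\cE_{\infty}$. For $b\in\Z[1/p]$ put
\begin{equation}\label{Hb} H(b):=x^b\cE_{\infty}\cap\bigcap_{z\neq\infty}
\cE_z=\bigoplus_i\{fe_i~|~f\in C[x^{1/p^{\infty}}],\ \deg f\le a_i+b\}.
\end{equation}
This space is stable under the affine substitutions of $x$. For $U\neq0$ it
is non-zero if and only if $b\ge-\max a_i$, and it spans $U$ if and only if
$b\ge-\min a_i$.

The following observation is well known; a version of it is used in
\cite{pgl}.
\begin{lemma}\label{unip} Let $\rho$ be a representation of the additive
group $\Q$ on a finite-dimensional space over a field of characteristic zero.
If $\rho(a)$ is conjugate to $\rho(ma)$ for all $a\in\Q$ and all integers
$m\ge1$, then $\rho(a)=\exp(aD)$ for a nilpotent operator $D$. \end{lemma}
{\it Proof.} The finite set of eigenvalues of $\rho(a)$ is stable under
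taking powers, so it consists of roots of unity. Thus some $\rho(ma)$ is
unipotent, and so is its conjugate $\rho(a)$. The map $a\mapsto\log\rho(a)$
is additive, hence $\Q$-linear. \qed

\begin{proposition}\label{transl} If ${\rm char}\,C=0$, then $U$ is spanned
by the vectors fixed by all the translations $\tau_a:x\mapsto x+a$ with
$a\in\Q$. \end{proposition}
{\it Proof.} Take $H=H(b)$ spanning $U$. It is finite-dimensional over $C$
and stable under the affine group, in which $\tau_a$ is conjugate to
$\tau_{ma}$. By Lemma \ref{unip}, $\tau_a|_H=\exp(aD)$ with $D$ nilpotent.
The vectors $\exp(-xD)h$, $h\in H$, span $L\otimes_CH$ and are fixed by all
the $\tau_a$. Their images in $U$ are the required vectors. \qed

\begin{proposition}\label{frob} Suppose that ${\rm char}\,C=p>0$ and that the
action on $U$ extends to a semi-linear action of ${\rm Aut}(L/C)$. Then $U$
is spanned by the vectors fixed by $\PGL_2C$. \end{proposition}
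{\it Proof.} We may assume that $U\neq0$. The automorphism $\phi$ of $L/C$
with $\phi(x)=x^p$ fixes $\infty$ and normalizes $\PGL_2C$. By the uniqueness
in Proposition \ref{model}, $\phi\cE=\cE$, and so $\phi H(b)=H(pb)$.
Consequently both sets
$$\{b\in\Z[1/p]~|~b\ge-\max a_i\}\quad\mbox{and}\quad
\{b\in\Z[1/p]~|~b\ge-\min a_i\}$$ are stable under multiplication by $p$ and
by $p^{-1}$. This forces all $a_i$ to vanish. Hence
$H(0)=\bigcap_z\cE_z=\bigoplus_iCe_i$ is an $r$-dimensional $C$-space that
spans $U$ and is stable under $\PGL_2C$ and $\phi$.

Each substitution $t:x\mapsto cx$ is conjugate to $t^p$ by means of
$\phi^{\pm1}$. So raising to the $p$-th power permutes the eigenvalues of
$t$ on $H(0)$, and $t^m$ acts trivially on $H(0)$ for $m=(p^{r!}-1)p^r$. As
$C^{\times}$ is divisible, all such $t$ act trivially. Their conjugates
generate $\PGL_2C$. \qed

\section{The category $\cA$ in positive characteristic}\label{sec-p}
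Here we deduce from Proposition \ref{frob} that admissible objects are
finite-dimensional, and then that they are trivial. The second step is the
analogue of the triviality of finite-dimensional objects proved in
\cite{repr} in characteristic zero.

\begin{lemma}\label{step} Let ${\rm char}\,k>0$ and $V\in\cA$. Let
$C\subset F$ be an algebraically closed field of finite non-zero
transcendence degree over $k$, and $x\in F-C$. Then $V(C(x))$ is spanned by
$V(C)$. \end{lemma}
{\it Proof.} By Proposition \ref{frob}, it suffices to show that a vector
$v\in V(C(x))$ fixed by $\PGL_2C$ lies in $V(C)$. Take $y$ transcendental
over $C(x)$ and put $C'=\overline{C(y)}$. By the same proposition, $V(C'(x))$
has a basis fixed by $\PGL_2C'$. The coordinates of $v$ in this basis are
elements of $C'(x)^{\pf}$ fixed by all the translations $x\mapsto x+c$ with
$c\in C$, so they belong to $C'$. Therefore $v$ is fixed by $\PGL_2C'$, and
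in particular by $x\mapsto x+y$. Since $x$ and $x+y$ are algebraically
independent over $C$, (C) gives $v\in V(C)$. \qed

\begin{theorem}\label{charp} If ${\rm char}\,k>0$, then
$V=F\otimes_{k^{\pf}}V^G$ for every $V\in\cA$. Thus $\cA$ is equivalent to
the category of finite-dimensional vector spaces over $k^{\pf}$.
\end{theorem}
{\it Proof.} By (B), we may assume that $k$ is algebraically closed. Lemma
\ref{step} for $C=\overline{K_n}$, $x=x_{n+1}$, $n\ge1$, together with (B),
shows that $V_1$ spans $V$. By (A), a basis $e$ of $V_1$, written as a row,
is then a basis of $V$. So $e(x_2)=e(x_1)A(x_1,x_2)$ for an invertible matrix
$A$ over $K_2^{\pf}$, and
$$A(x_1,x_2)A(x_2,x_3)=A(x_1,x_3).$$
Choose $c\in k$ such that $A(x_1,c)$ is defined and invertible, and substitute
$x_3=c$. We get $e(x_2)A(x_2,c)=e(x_1)A(x_1,c)$. By (C), the basis
$e(x_1)A(x_1,c)$ is fixed by $G$. \qed

\section{Polynomiality}\label{poly}
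From now on ${\rm char}\,k=0$. In this section $V$ is an object of $\cA$.
We show that the translation invariants of the spaces $V_n$ form a polynomial
functor, and that its multilinear parts are the spaces
$\Hom_{\cC}(\fm^{\otimes q},V)$.

Let $X_n$ be the $\Q$-span of $x_1,\dots,x_n$, and $X=\bigcup_nX_n$. Let
$W_n=W_n(V)\subseteq V_n$ be the $k$-subspace fixed by all the translations
$x_i\mapsto x_i+a_i$ with $a_i\in\Q$. Then $W_n\subseteq W_{n+1}$, and the
group $\GL(X_n)=\GL_n\Q$ acts on $W_n$. For $k$ containing the $\ell$-primary
roots of unity, a statement of the following kind is Lemma 6.3 of \cite{pgl}.

\begin{proposition}\label{basis} One has $V_n=K_n\otimes_kW_n$.
\end{proposition}
{\it Proof.} Let $U_i\subseteq V_n$ be the space fixed by the rational
translations of $x_1,\dots,x_i$. It is a finite-dimensional vector space over
$k_i=k(x_{i+1},\dots,x_n)$, by (A). Again by (A), it suffices to show that
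$\dim_{k_i}U_i\ge\dim_{k_{i-1}}U_{i-1}$ for $1\le i\le n$.

Put $C=\overline{k_i}$. By (B), $V(C(x_1,\dots,x_i))=C\otimes_{k_i}V_n$. The
group $\PGL_2C$ acts on this space through the variable $x_i$. It commutes
with the translations of $x_1,\dots,x_{i-1}$, so it preserves
$C\otimes_{k_i}U_{i-1}$. By Proposition \ref{transl}, the latter is spanned
over $C(x_i)$ by $C\otimes_{k_i}U_i$. \qed

\vspace{4mm}

A finite-dimensional representation of $\GL_n\Q$ over $k$ is {\sl polynomial}
if its matrix coefficients are polynomials in the matrix entries. The first
half of the next proof is the standard argument for the rationality of
representations of ${\rm SL}_n\Q$, cf. \cite{st}.

\begin{lemma}\label{polynomial} The representation $W_n$ of $\GL(X_n)$ is
polynomial. For $N\ge n$ the subspace $W_n\subseteq W_N$ is the sum of the
weight spaces of weights $(\mu_1,\dots,\mu_n,0,\dots,0)$. \end{lemma}
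{\it Proof.} An elementary matrix is conjugate to its positive powers by
means of diagonal matrices. By Lemma \ref{unip}, the action on $W_n$ of the
elementary matrix with entry $a$ is polynomial in $a$.

The substitution $x_i\mapsto tx_i$ acts on $W_n\subseteq W_{n+1}$ in the same
way as $(x_i,x_{n+1})\mapsto(tx_i,t^{-1}x_{n+1})$. The latter is a product
of six elementary matrices with entries among $\pm1,\pm t^{\pm1}$, so its
action is a Laurent polynomial in $t$. Thus the action on $W_n$ is given by a
regular function on the big cell of $\GL_n$, and hence on each translate of
this cell by an element of $\GL_n\Q$. These translates cover $\GL_n$, and the
functions agree on the intersections because the rational points are dense.
So $W_n$ is a rational representation.

Let $v\in W_n$ be a non-zero vector of weight $\mu$. In $W_{n+1}$ it has
weight $(\mu,0)$, and it is fixed by the substitutions $x_{n+1}\mapsto
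x_{n+1}+ax_i$. It is therefore a highest weight vector, of weight $\mu_i$, for
the group ${\rm SL}_2$ acting on $x_i,x_{n+1}$. So $\mu_i\ge0$. A rational
representation with non-negative weights is polynomial.

For the second assertion it suffices to show that a weight vector
$v\in W_{n+1}$ with $\mu_{n+1}=0$ lies in $V_n$. Let $\GL_2\Q$ act on
$W_{n+2}$ through $x_{n+1},x_{n+2}$. Then $v$ lies in the homogeneous
component of degree zero of a polynomial representation, and this component
is a trivial representation. So the transposition of $x_{n+1}$ and $x_{n+2}$
fixes $v$, and (C) applies. \qed

\vspace{4mm}

For $f\in F$ put $\delta f=1\otimes f-f\otimes1$. The map
$a\otimes f\mapsto a\,\delta f$ identifies $F\otimes_{\Q}(F/\Q)$ with $\fm$.
Hence $$h(V)(q):=\Hom_{\cC}(\fm^{\otimes q},V)$$ is the space of
$G$-equivariant multi-additive maps $\varphi:(F/\Q)^q\to V$.

\begin{lemma}\label{symbol} The map $\varphi\mapsto\varphi(x_1,\dots,x_q)$ is
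a bijection of $h(V)(q)$ onto the subspace of weight $(1,\dots,1)$ in $W_q$.
\end{lemma}
{\it Proof.} Clearly $\varphi(x_1,\dots,x_q)$ lies in this subspace.
Conversely, let $v\in W_q$ have weight $(1,\dots,1)$. For $g\in\GL(X_{q+1})$
the vector $gv$ is a polynomial function of $g$. It depends only on
$gx_1,\dots,gx_q$, and it is homogeneous of degree one in each of them. So it
is linear in each of them. Applying elements of $G$, we get
\begin{equation}\label{add}
v(y_1+s,y_2,\dots,y_q)=v(y_1,y_2,\dots,y_q)+v(s,y_2,\dots,y_q)\end{equation}
for all algebraically independent $s,y_1,\dots,y_q$, and similarly in the
other arguments.

Given any $f=(f_1,\dots,f_q)\in F^q$, choose $t=(t_1,\dots,t_q)$
algebraically independent over $k(f)$ and put
\begin{equation}\label{Phi}\Phi(f;t)=\sum_{\varepsilon\in\{0,1\}^q}
(-1)^{q-\sum\varepsilon_i}\,
v(t_1+\varepsilon_1f_1,\dots,t_q+\varepsilon_qf_q).\end{equation}
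If $s$ is transcendental over $k(f,t)$, then replacing $t_i$ by $t_i+s$ does
not change the sum. Indeed, the extra terms given by (\ref{add}) do not depend
on $\varepsilon_i$, so they cancel. By $q$ such replacements one passes from
$t$ to any $t''$ algebraically independent over $k(f,t)$. Any two choices
$t,t'$ can be compared with a common $t''$. Hence $\varphi(f):=\Phi(f;t)$ is
independent of $t$, and so $\varphi$ is $G$-equivariant.

For $t$ algebraically independent over $k(f,f_1')$ the identity
$$\Phi(f_1+f_1',f_2,\dots;t)=\Phi(f_1,f_2,\dots;t)+
\Phi(f_1',f_2,\dots;t_1+f_1,t_2,\dots)$$
holds by telescoping. The same works in each argument, so $\varphi$ is
multi-additive. It vanishes if some $f_i$ is rational, since $v$ is fixed by
the rational translations. By (\ref{add}), $\varphi(x_1,\dots,x_q)=v$.
Finally, every equivariant multi-additive map with the value $v$ at
$(x_1,\dots,x_q)$ is given by (\ref{Phi}), which proves the injectivity. \qed

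\begin{proposition}\label{schur} The map $h(V)[X_n]\to W_n$,
$\varphi\otimes y_1\otimes\dots\otimes y_q\mapsto\varphi(y_1,\dots,y_q)$, is
bijective for every $n$. \end{proposition}
{\it Proof.} The map is $\GL(X_n)$-equivariant. Consider its homogeneous
component of degree $q$, and suppose first that $n\ge q$. By Lemmas
\ref{polynomial} and \ref{symbol}, this is a morphism of polynomial
representations of degree $q$ which is bijective on the subspaces of weight
$(1,\dots,1,0,\dots,0)$. Such representations are semi-simple, and this weight
occurs in every irreducible one (Schur--Weyl duality, \cite{green}). So the
morphism is bijective. The case $n<q$ follows from the case of $q$ variables
by passing to the weights whose last $q-n$ entries vanish, by Lemma
\ref{polynomial}. \qed

\section{The category $\cA$ in characteristic zero}\label{sec-0}
In this section we construct a functor from $\cP$-modules to $\cC$ and prove
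that on admissible modules it is inverse to $h$. The $\cP$-modules are the
right modules over the operad with $\fn$ in arity $0$ and $\Lambda$ in all
positive arities, and the construction is the usual functor attached to such
a module, cf. \cite{fresse}.

Formula (\ref{defP}) defines a category $\cP_{\Lambda}$ for any commutative
$k$-algebra $\Lambda$ with an augmentation ideal $\fn$. If $M$ is a module,
$v\in M(I)$ and $\theta\in\cP_{\Lambda}(J,I)$, we write $v\theta\in M(J)$ for
the image of $v$. Call $M$ {\sl finite} if $\sum_q\dim_kM(q)<\infty$. The
tensor product of modules is
$$(M\otimes M')(I)=\bigoplus_{I=I'\sqcup I''}M(I')\otimes_kM'(I''),$$
where $(f,\otimes\lambda_i)$ acts on a summand through its restrictions over
$I'$ and $I''$. It is exact, and $(M\otimes M')[Y]=M[Y]\otimes_kM'[Y]$. The
functor $M\mapsto M[Y]$ is exact, and it is faithful if $\dim Y=\infty$. In
particular, subquotients of admissible modules are admissible.

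\begin{lemma}\label{nilp} Let $M$ be an admissible $\cP_{\Lambda}$-module and
$v\in M(I)$. There is $N$ such that $v\cdot(f,\otimes\lambda_i)=0$ whenever
$f$ has a fibre with at least $N$ elements. In particular, $M$ is the union
of its finite submodules. \end{lemma}
{\it Proof.} Let $\theta_{i,N}=(f,\otimes1)$, where the fibre of $f:J\to I$
over $i$ has $N$ elements and the other fibres have one. The vector
$v\theta_{i,N}$ is fixed by $\fS_N$. If it is non-zero, so is its class in the
coinvariants $M(J)_{\fS_N}$. These form a weight space of degree $\#I+N-1$ in
the finite-dimensional space $M[\Q^I]$. Hence $v\theta_{i,N}=0$ for all $i$
and all large $N$. Any $(f,\otimes\lambda_i)$ with $\#f^{-1}(i)\ge N$ factors
through $\theta_{i,N}$, which proves the first assertion.

So the submodule generated by $v$ vanishes on all large sets. Each $M(q)$ is
finite-dimensional, being a weight space of $M[\Q^q]$. \qed

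\vspace{4mm}

Let $R$ be a commutative $k$-algebra and $A$ a commutative algebra over
$R\otimes_k\Lambda$, with an augmentation $A\to R$ over $R$ that vanishes on
the image of $\fn$. Let $B$ be the augmentation ideal. Then
$I\mapsto B^{\otimes I}$ (tensor powers over $R$) is a covariant functor on
$\cP$, by the rule
$$(f,\otimes_i\lambda_i)(\otimes_jb_j)=
\otimes_i\bigl(\lambda_i\prod_{f(j)=i}b_j\bigr).$$
For a $\cP$-module $M$ define an $R$-module
$$M\langle B\rangle=\Bigl(\bigoplus_{q\ge0}M(q)\otimes_kB^{\otimes q}\Bigr)
\Big/\langle v\theta\otimes b-v\otimes\theta b\rangle.$$
The main example is $A=R\otimes_{\Q}R$, which is an algebra over
$R\otimes_k\Lambda=R\otimes_{\Q}k$, augmented by the multiplication. Its
augmentation ideal is denoted by $\fm_R$, so that $\fm=\fm_F$.

\begin{lemma}\label{etale} Let $A\to A'$ be a formally \'etale homomorphism
of augmented algebras as above, with augmentation ideals $B,B'$. Then
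$B/B^N\cong B'/(B')^N$ for all $N$, and $M\langle B\rangle\cong
M\langle B'\rangle$ for every admissible $M$. \end{lemma}
{\it Proof.} The augmentation $A'\to R=A/B$ lifts to a homomorphism of
$A$-algebras $A'\to A/B^N$, which kills $(B')^N$. By the uniqueness of
liftings, it gives an inverse of $A/B^N\to A'/(B')^N$.

For $v\in M(q)$ and $N$ as in Lemma \ref{nilp}, the element
$v\otimes b_1\otimes\dots\otimes b_q$ of $M\langle B\rangle$ vanishes if some
$b_i$ is in $B^N$, and likewise for $B'$. Send $v\otimes b'_1\otimes\dots
\otimes b'_q$ to $v\otimes b_1\otimes\dots\otimes b_q$, where $b_i\in B$
lifts $b'_i$ modulo $(B')^N$ and $N$ is large. The result does not depend on
the choices. It is multilinear, and it respects the relations, as one sees by
taking $N$ large enough for both $v$ and $v\theta$. This gives the inverse of
$M\langle B\rangle\to M\langle B'\rangle$. \qed

\begin{lemma}\label{coord} Let $Y$ be a $\Q$-vector space, $R$ a formally
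\'etale algebra over $k\otimes_{\Q}\Sym_{\Q}Y$, and $M$ an admissible module.
Then the map $R\otimes_kM[Y]\to M\langle\fm_R\rangle$,
$$r\otimes v\otimes y_1\otimes\dots\otimes y_q\longmapsto
r\cdot v\otimes\delta y_1\otimes\dots\otimes\delta y_q,$$
is bijective. \end{lemma}
{\it Proof.} Put $A=(R\otimes_k\Lambda)\otimes_{\Q}\Sym_{\Q}Y$, with the
augmentation that vanishes on $\fn$ and on $Y$. Its augmentation ideal is
$B=R\otimes_k(\fn\oplus\bigoplus_{s\ge1}\Lambda\otimes\Sym^sY)$. Comparing with
(\ref{defP}), we find that
$$B^{\otimes I}=R\otimes_k\bigoplus_{q\ge0}\cP(\{1,\dots,q\},I)
\otimes_{\Q[\fS_q]}Y^{\otimes q}$$
functorially in $I$. By the Yoneda lemma, $M\langle B\rangle=R\otimes_kM[Y]$.
The homomorphism $A\to R\otimes_{\Q}R$, $y\mapsto\delta y$, is a base change of
$k\otimes\Sym Y\to R$, up to a translation of the variables. So it is formally
\'etale, and Lemma \ref{etale} applies. \qed

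\vspace{4mm}

The morphisms of $\cP$ act on the powers $\fm^{\otimes I}$ by morphisms of
$\cC$. Therefore $h(V)(I)=\Hom_{\cC}(\fm^{\otimes I},V)$ is a $\cP$-module for
every $V\in\cC$, the space $T(M):=M\langle\fm\rangle$ is an object of $\cC$ for
every $\cP$-module $M$, and $T$ is left adjoint to $h$.

\begin{theorem}\label{main} For any field $k$ of characteristic zero, $h$ and
$T$ are mutually inverse tensor equivalences between $\cA$ and the category of
admissible $\cP$-modules. For admissible $M$ one has
$$T(M)=F\otimes_kM[X]\quad\mbox{and}\quad T(M)_n=K_n\otimes_kM[X_n].$$
\end{theorem}
{\it Proof.} The field $F$ is separable algebraic over the fraction field of
$k[x_1,x_2,\dots]$, so it is formally \'etale over this ring. Thus the first
formula follows from Lemma \ref{coord}. It shows that the natural map
$T(M)\otimes_FT(M')\to T(M\otimes M')$ is bijective for admissible $M,M'$.

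Let $V\in\cA$. By Propositions \ref{basis} and \ref{schur}, $h(V)$ is
admissible and the counit $Th(V)\to V$ is the map
$F\otimes_k\bigcup_nW_n\to V$. It is bijective by Proposition \ref{basis},
(A) and (B).

Let now $M$ be admissible. The subspace $M[X_N]\subset T(M)$ is fixed by
$G_{F/K_N}$ and by the rational translations, and $\GL(X_N)$ acts on it in the
natural way. Choose a $k$-basis $(w_{\alpha})$ of $M[X]$ consisting of weight
vectors, and let $v=\sum f_{\alpha}w_{\alpha}\in T(M)_n$. The invariance of $v$
under $G_{F/k(x_1,x_2,\dots)}$ gives $f_{\alpha}\in k(x_1,x_2,\dots)$. Its
invariance under $x_i\mapsto x_i+1$ for $i>n$ then gives $f_{\alpha}\in K_n$.
Its invariance under $x_i\mapsto2x_i$ for $i>n$ shows that
$w_{\alpha}\in M[X_n]$ whenever $f_{\alpha}\neq0$. This proves the second
formula.

Hence $T(M)\in\cA$ and $W_n(T(M))=M[X_n]$. The subspace of weight
$(1,\dots,1)$ in $M[X_q]$ is $M(q)$. By Lemma \ref{symbol}, the unit
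$M(q)\to hT(M)(q)$ is bijective. \qed

\vspace{4mm}

To find the irreducible objects we replace $\Lambda$ by a graded algebra. Put
$E=\Omega^1_{k/\Q}$. A transcendence basis $(t_{\alpha})$ of $k$ over $\Q$
defines a formally \'etale homomorphism $\Sym_kE\to\Lambda$,
$dt_{\alpha}\mapsto\delta t_{\alpha}$. For a $k$-vector space $E'$ write
$\cP_{E'}$ instead of $\cP_{\Sym E'}$. If the $\lambda_i\in\Sym E'$ are
homogeneous, define the {\sl weight} of $(f:J\to I,\otimes\lambda_i)$ as
$$\#J-\#I+2\sum_i\deg\lambda_i=
\sum_{i\in I}\bigl(\#f^{-1}(i)-1+2\deg\lambda_i\bigr).$$
The weight is additive under composition. Each summand on the right is
non-negative, and it is positive if $f^{-1}(i)$ is empty. The morphisms of
weight zero are spanned by the bijections.

\begin{lemma}\label{graded} Restriction identifies the admissible
$\cP$-modules with the admissible $\cP_E$-modules. Every finite $\cP_E$-module
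comes from a $\cP_{E'}$-module for a finite-dimensional quotient $E'$ of $E$,
and all morphisms of sufficiently large weight act on it by zero. \end{lemma}
{\it Proof.} By Lemma \ref{nilp}, it suffices to consider finite modules over
$\cP$ or $\cP_E$. Let $M$ be one, with $M(q)=0$ for $q>d$. Consider a morphism
$(f:J\to I,\otimes\lambda_i)$ in which some $\lambda_i$ is a product
$c_0\cdots c_d$ of elements of the augmentation ideal. It factors through the
inclusion $J\to J\sqcup\{0,\dots,d\}$ with the coefficients $c_0,\dots,c_d$ at
the new points. So it acts on $M$ by zero. Thus $M$ is a module over the
quotient category obtained by reducing the coefficients modulo the $(d+1)$-st
power of the augmentation ideal. By Lemma \ref{etale} (with $R=k$ and only its
first assertion), this quotient is the same for $\cP$ and for $\cP_E$. The
assertion about large weights follows as well.

For $e\in E$ let $\iota_e$ be the inclusion $J\to J\sqcup\{*\}$ with the
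coefficient $e$ at the point $*$. The elements $e$ such that all $\iota_e$ act
on $M$ by zero form a subspace $E_0$ of finite codimension. A morphism with
some $\lambda_i$ divisible by $e$ factors through $\iota_e$. So we may take
$E'=E/E_0$. \qed

\vspace{4mm}

Let $S$ be the module with $S(1)=k$ and $S(q)=0$ for $q\neq1$. Then
$T(S)=\fm/(\fm^2+F\fn)=\Omega$.

\begin{corollary}\label{structure} Let $k$ be any field of characteristic zero.
\begin{enumerate}
\item $\cA$ is closed under subquotients and extensions in $\cC$, and the
functors $\Hom_{\cC}(\fm^{\otimes q},-)$ are exact on $\cA$.
\item Every object of $\cA$ is a union of subobjects of finite length, and it
is a quotient of a direct sum of objects $(\fm/\fm^N)^{\otimes q}$, $q\ge0$.
\item The objects $S^{\lambda}_F\Omega$, for all Young diagrams $\lambda$, form
a complete list of pairwise non-isomorphic irreducible objects of $\cA$.
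\item If $k$ is algebraic over $\Q$, then $\cA$ is equivalent to the category of
admissible contravariant functors from finite sets and surjections to
$k$-vector spaces.
\end{enumerate}\end{corollary}
{\it Proof.} (1) Closure under subobjects and extensions follows from the left
exactness of $V\mapsto V_n$. The functor $T=F\otimes_k(-)[X]$ is exact and
faithful on admissible modules. So a quotient $V/V'$ of $V\in\cA$ is
$T(h(V)/h(V'))\in\cA$, and $h$ is exact on $\cA$.

(2) The first assertion follows from Lemma \ref{nilp}. The images of the
morphisms $\fm^{\otimes q}\to V$ span $V=Th(V)$, and by the same lemma each of
them factors through some $(\fm/\fm^N)^{\otimes q}$.

(3) A simple admissible module $M$ is finite. By Lemma \ref{graded}, the ideal
of morphisms of positive weight acts on $M$ nilpotently, and hence by zero. So
$M$ is an irreducible representation of a single group $\fS_q$. These are
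exactly the simple summands of the modules $S^{\otimes q}$, and
$T(S^{\otimes q})=\Omega^{\otimes q}$.

(4) This is Lemma \ref{graded} for $E=0$. \qed

\vspace{4mm}

{\sc Remarks.} 1. In \cite{adm} the ideal $\fm$ is defined using the tensor
product over $k\cap\overline{\Q}$. This gives the same quotients $\fm/\fm^N$,
and hence the same morphisms from $\fm^{\otimes q}$ to admissible objects.

2. For a subspace $E_0\subseteq E$ of finite codimension, the admissible object
$\Omega^1_{F/\Q}/(F\otimes_kE_0)$ corresponds to the module with $M(1)=k$ and
$M(0)=E/E_0$, on which $\iota_e$ acts by $1\mapsto e$. These extensions of
$\Omega$ by sums of copies of $F$ were noticed in \cite{pgl}.

\section{Extensions between irreducible objects}\label{sec-ext}
Here we compute the Yoneda groups $\Ext^{\bullet}_{\cA}$ by means of an explicit
resolution of $S$. For modules over the category of surjections, which is the
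case $E=0$, the answer is a known form of the Koszul duality between
commutative and Lie algebras, cf. \cite{gk,powell}.

Let $\Lie(s)$ be the multilinear part of the free Lie algebra over $k$ on $s$
generators. Recall that the Harrison complex of a non-unital commutative
$k$-algebra $B$ has the term $(\Lie(s)^*\otimes{\rm sgn})\otimes_{k[\fS_s]}
B^{\otimes s}$ in degree $s-1$, for $s\ge1$. Its differential is induced by
the multiplication of two tensor factors. We use the following fact
(\cite{gk}, \cite[\S13.1]{lv}): {\it if $B$ is the augmentation ideal of a
symmetric algebra over a field of characteristic zero, then its Harrison
complex is a resolution of $B/B^2$.}

Define graded representations of the symmetric groups by
$$\cL(0)=\Der(k)=E^*\ \mbox{ in degree }1,\qquad
\cL(s)=\Lie(s)\otimes{\rm sgn}\ \mbox{ in degree }s-1\quad(s\ge1).$$

\begin{theorem}\label{ext} There is an $\fS_q\times\fS_r$-equivariant
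isomorphism of graded spaces
$$\Ext^{\bullet}_{\cA}(\Omega^{\otimes r},\Omega^{\otimes q})\cong
\bigoplus_{f:\{1,\dots,q\}\to\{1,\dots,r\}}\ \bigotimes_{i=1}^r
\cL(f^{-1}(i)),$$
where $\fS_r$ permutes the factors with the Koszul signs. The summand of a map
$f$ with $e$ empty fibres has degree $q-r+2e$. \end{theorem}
{\it Proof.} By Corollary \ref{structure}(2), a Yoneda extension whose ends
have finite length contains a subextension whose terms have finite length; one
chooses the terms from right to left. This can be done so as to include any
given subobjects of finite length. So the groups can be computed among the
objects of finite length. By Theorem \ref{main} and Lemma \ref{graded}, they
are the direct limits, over the finite-dimensional quotients $E'$ of $E$, of
the groups $\Ext^{\bullet}(S^{\otimes r},S^{\otimes q})$ in the category of
finite $\cP_{E'}$-modules. Fix $E'$ for the moment.

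{\sl The resolution.} Let $P=\cP_{E'}(-,\{1\})$. Its tensor powers
$P^{\otimes I}=\cP_{E'}(-,I)$ are the representable modules, so they are
projective in the category of all $\cP_{E'}$-modules. The map $\{1,2\}\to\{1\}$
makes $P$ a non-unital commutative algebra in this category, and $P[X]$ is the
augmentation ideal of $\Sym_k(E'\oplus(k\otimes X))$. The functor
$M\mapsto M[X]$ is exact, faithful and compatible with tensor products. Hence
the Harrison complex of $P$ is a projective resolution of $P/P^2$.

The inclusion $E'\subset P(\emptyset)$ gives a morphism $E'\otimes_k
P^{\otimes0}\to P$. Its composition with $P\to P/P^2$ is injective, with
cokernel $S$. Adding $E'\otimes_kP^{\otimes0}$ to the Harrison complex in degree
one, we obtain a projective resolution $R_{\bullet}$ of $S$. Explicitly,
$$R_{\bullet}=\bigoplus_{s\ge0}\cL'(s)^*\otimes_{k[\fS_s]}P^{\otimes s},$$
where $\cL'$ is $\cL$ with $(E')^*$ in place of $E^*$.

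Then $R_{\bullet}^{\otimes r}$ is an $\fS_r$-equivariant resolution of
$S^{\otimes r}$ by finitely generated projective modules. Its differential is
given by morphisms of weight one, and these act on $S^{\otimes q}$ by zero.
Moreover, $\Hom(P^{\otimes s},S^{\otimes q})$ is $k[\fS_q]$ for $s=q$, and is
zero otherwise. So in the category of all $\cP_{E'}$-modules the groups
$\Ext^{\bullet}(S^{\otimes r},S^{\otimes q})$ are given by the formula of the
theorem with $\cL'$ in place of $\cL$.

{\sl Comparison with finite modules.} On the category of finite modules $M$ we
have a morphism of $\delta$-functors
\begin{equation}\label{compare}\Ext^j_{\rm finite}(S^{\otimes r},M)
\longrightarrow\Ext^j_{\rm all}(S^{\otimes r},M),\end{equation}
which is bijective for $j=0$. For $j>0$ every class on the left is killed by an
embedding of $M$ into a finite module. If the same holds on the right, then
(\ref{compare}) is bijective for all $j$, by dimension shifting.

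For a finite set $I$ let $Q_I(J)$ be the graded dual of $\cP_{E'}(I,J)$ with
respect to the weight. This is a $\cP_{E'}$-module. The functionals that vanish
in weights $>w$ form a submodule. It is finite, since a morphism $I\to J$ of
weight $\le w$ has $\#J\le\#I+w$, and $\dim E'<\infty$. So $Q_I$ is a union of
finite submodules. If $M$ is finite and $\xi\in M(I)^*$, then
$v\mapsto(\theta\mapsto\xi(v\theta))$ is a morphism $M\to Q_I$, by the last
assertion of Lemma \ref{graded}. Finitely many such morphisms embed $M$ into a
finite direct sum $Q$ of modules $Q_I$.

The complex $\Hom(R_{\bullet}^{\otimes r},Q_I)$ is the graded dual of
$R_{\bullet}^{\otimes r}(I)$, so it is exact in positive degrees. Thus a cocycle
of positive degree with values in $M$ is the coboundary of a cochain with values
in $Q$. The terms of the resolution are finitely generated, so this cochain
takes values in a finite submodule of $Q$, which we may choose to contain $M$.
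Hence (\ref{compare}) is bijective.

Finally, the resolutions are functorial in $E'$, and the union of the spaces
$(E')^*$ is $E^*$. Passing to the limit, we get the theorem. \qed

\begin{corollary} Let $\lambda,\mu$ be Young diagrams.
\begin{enumerate}
\item $\Ext^j_{\cA}(S^{\lambda}_F\Omega,S^{\mu}_F\Omega)=0$ unless
$j\equiv|\lambda|+|\mu|\pmod 2$ and $j\le|\lambda|+|\mu|$.
\item If $|\mu|\le|\lambda|$, then $\Ext^1_{\cA}(S^{\lambda}_F\Omega,
S^{\mu}_F\Omega)$ is $\Der(k)$ when $\mu$ is obtained from $\lambda$ by removing
one box, and is zero otherwise.
\item $\Ext^r_{\cA}(\Omega^r_{F/k},F)\cong\Sym^r_k\Der(k)$.
\end{enumerate}\end{corollary}
{\it Proof.} Take isotypic components in Theorem \ref{ext}. For (1), note that
$0\le e\le r$. In (2) only the injections $\{1,\dots,r-1\}\to\{1,\dots,r\}$
contribute. They give the bimodule $\Der(k)\otimes k[\fS_r]$, and the branching
rule applies. In (3) the only summand is $\Der(k)^{\otimes r}$, with the action of
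$\fS_r$ twisted by the sign. \qed

\vspace{4mm}

{\sc Remark.} For $k=\overline{\Q}$ it is shown in \cite{adm} that the sums of
copies of $F$ split off as a direct factor of $\cA$, and that the Ext-groups
between objects of finite length are finite-dimensional. By Corollary
\ref{structure}(4) and Theorem \ref{ext}, the first statement holds exactly when
$k$ is algebraic over $\Q$, and the second one exactly when $k$ has finite
transcendence degree over $\Q$.

\section{Coherent sheaves on smooth varieties}\label{sec-sh}
As in \cite[\S5]{adm}, consider the site whose objects are the smooth $k$-schemes
of finite type and whose morphisms map each component dominantly to a component.
The covers are the jointly surjective families of smooth morphisms. A sheaf $\cV$
of $\cO$-modules is {\sl coherent} if, for each $Y$, its restriction to the small
\'etale site of $Y$ comes from a coherent sheaf $\cV_Y$ on $Y$. Put
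$\cV(F)=\varinjlim\cV({\rm Spec}\,R)$, where $R$ runs over the smooth
$k$-subalgebras of $F$. This is an object of $\cC$.

\begin{theorem}\label{sheaves} For any field $k$ of characteristic zero,
$\cV\mapsto\cV(F)$ is an equivalence between the category of coherent sheaves and
$\cA$. Every coherent sheaf is locally free, and it extends to a functor on all
morphisms of smooth $k$-schemes. \end{theorem}
{\it Proof.} Let $\cV$ be coherent. The locus where $\cV_{{\mathbb A}^n}$ is not
locally free is a proper closed subset stable under the rational translations, so
it is empty. A smooth scheme is locally \'etale over an affine space. Hence all
the sheaves $\cV_Y$ are locally free.

Let $R\subset F$ be a smooth subalgebra with fraction field $K$. We claim that the
generic fibre of $\cV_{{\rm Spec}\,R}$ maps bijectively onto $\cV(F)^{G_{F/K}}$,
as in \cite{jr}. Any inclusion $R\subseteq R'$ of smooth subalgebras of $F$
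becomes a smooth cover after both are suitably localized. The injectivity
therefore follows from the sheaf axiom. Suppose that $v\in\cV({\rm Spec}\,R')$ is
fixed by $G_{F/K}$, where $R'$ is a smooth cover of $R$. The function field of
each component of ${\rm Spec}(R'\otimes_RR')$ embeds into $F$ over $K$, and the two
resulting embeddings of $R'$ are restrictions of elements of $G_{F/K}$. So the two
pull-backs of $v$ agree at the generic points, and hence everywhere. Thus $v$
descends to $R$, which proves the claim. In particular, $\cV(F)$ is admissible and
the functor is faithful.

By the claim, a morphism $\cV(F)\to\cV'(F)$ induces maps between the generic
fibres of $\cV_Y$ and $\cV'_Y$, for all $Y$, compatible with pull-backs. For
$Y={\mathbb A}^n$ the polar locus of this map is stable under the rational
translations, so it is empty. Using \'etale coordinates, we see that the map is
regular on every $Y$. So the functor is full.

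Finally, for an admissible module $M$ and a smooth $k$-algebra $R$ put
$\cV_M({\rm Spec}\,R)=M\langle\fm_R\rangle$. This is functorial for all
homomorphisms of $k$-algebras. If $R\to R'$ is \'etale, then Lemma \ref{etale},
applied to $R'\otimes_{\Q}R\to R'\otimes_{\Q}R'$, gives
$R'\otimes_RM\langle\fm_R\rangle=M\langle\fm_{R'}\rangle$. If $R$ has \'etale
coordinates, then $M\langle\fm_R\rangle$ is free of finite rank, by Lemma
\ref{coord}. So $\cV_M$ is an \'etale sheaf on the category of smooth schemes with
all morphisms, and it is coherent on each of them. A smooth surjection has sections
\'etale-locally, so $\cV_M$ also satisfies the sheaf axiom for smooth covers. Since
$\cV_M(F)=T(M)$, the functor is essentially surjective by Theorem \ref{main}, and
every coherent sheaf is isomorphic to some $\cV_M$. \qed

\end{document}
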